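\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\newcommand{\fA}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Hilb}{\mathsf{Hilb_{fd}}(\bbZ/2\bbZ)}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{A short proof of the bulk-boundary correspondence for toric code with gapped boundary}
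\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wallick proved that the superselection sectors of toric code on a half-plane form a module tensor category over the sectors of the bulk. We give a short and elementary proof. Haag duality comes from a cleaning argument in finite-dimensional stabilizer codes, the sectors are classified by diagonalizing the star and plaquette operators, and the functor from the bulk is read off from one commutation relation. No modular theory, split property, subfactor index, or weak limit of string operators is needed.
\end{abstract}
\maketitle

\section{Introduction}

Toric code \cite{Kit} is the basic example of a spin system with anyonic excitations. It admits gapped boundaries \cite{BrK}, at which some of the anyons condense. In the picture of Kitaev and Kong \cite{KK}, the boundary excitations form a fusion category, and moving an anyon to the boundary gives a braided functor into the Drinfeld center of that category.

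On the infinite plane, Naaijkens \cite{Naa11, Naa12, Naa13} described the anyons as superselection sectors in the sense of algebraic quantum field theory \cite{DHR, BF}. Wallick \cite{Wal} carried this analysis over to the half-plane and confirmed the picture of Kitaev and Kong. The purpose of this paper is to simplify the proof of his main theorem, which we obtain in the following form. As in \cite{Wal}, we work with the smooth boundary; the rough one is the same model on the dual lattice after a change of basis.

\begin{thmalpha}\label{thm:main}
Let $\Lambda$ be a cone along the boundary. Every superselection sector of toric code with smooth boundary is a direct sum of copies of two irreducible sectors. The category $\Delta(\Lambda)$ of all sectors localized in $\Lambda$ that have finite-dimensional endomorphism algebra is a unitary fusion category equivalent to $\Hilb$. Moving excitations to the boundary defines a braided tensor equivalence
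\[
F \colon \cC \to \cZ(\Delta(\Lambda)),
\]
where $\cC$ is the category of bulk sectors. In particular, $\Delta(\Lambda)$ is a module tensor category over $\cC$.
\end{thmalpha}

The hardest steps in \cite{Wal} are Haag duality and the proof that no sector has been missed. The first uses the commutation theorem of Rieffel and van Daele. The second uses that theorem again, along with the distal split property, a crossed product decomposition, and a bound by the Kosaki--Longo index. More general results have appeared since. Ogata \cite{Oga} proved a bulk-boundary correspondence whose hypotheses include approximate Haag duality at the boundary. Haag duality is now known for large classes of models \cite{OPR, NPW, KO}, with Tomita--Takesaki theory entering in \cite{NPW, KO}, and it has an entropic characterization \cite{LvL}. We use none of these results.

Our proof of Haag duality compresses an operator to the finite-dimensional space of states whose excitations lie in a given finite set. We expand the compression in Pauli operators and push each of them into the cone. This last step is a version of the cleaning lemma of Bravyi and Terhal \cite{BT}; other reductions of Haag duality to finite dimensions appear in \cite{OPR, KO}. To classify the sectors, we show that each is spanned by vectors violating only finitely many terms of the Hamiltonian. The idea of finding such a vector is taken from the work of Bols and Vadnerkar \cite{BV} and Bols and Kj{\ae}r \cite{BK} on the plane; see also \cite{CHPP}, where stabilizer models are analyzed through finite sets of violated terms. The definitions of the tensor product and the half-braidings are those of \cite{Wal}. That $F$ is monoidal and braided then comes down to a sign that is the same on the plane and on the half-plane.

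Apart from textbook facts, the only result we import is Naaijkens' description of the bulk category $\cC$, which is also an input to \cite{Wal} and is stated in \S\ref{sec:functor}. We fix terminology in \S\ref{sec:cat} and \S\ref{sec:model}, and we treat the ground state and its excitations in \S\ref{sec:ground} and \S\ref{sec:exc}. We prove Haag duality in \S\ref{sec:haag} and classify the sectors in \S\ref{sec:class}. The category $\Delta(\Lambda)$ is built in \S\ref{sec:fusion} and the functor in \S\ref{sec:functor}.

\section{Categorical definitions}\label{sec:cat}

A \emph{half-braiding} on an object $z$ of a strict tensor category $\cM$ is a natural isomorphism $\sigma_{a,z} \colon a \otimes z \to z \otimes a$ with
\[
\sigma_{a \otimes b, z} = (\sigma_{a,z} \otimes \id_b)(\id_a \otimes \sigma_{b,z}).
\]
Objects with half-braidings form the \emph{Drinfeld center} $\cZ(\cM)$. Its morphisms are the morphisms of $\cM$ compatible with the half-braidings, its braiding is $\sigma_{z,w}$, and its tensor product is given by $\sigma_{a, z \otimes w} = (\id_z \otimes \sigma_{a,w})(\sigma_{a,z} \otimes \id_w)$. A braided tensor functor $\cC \to \cZ(\cM)$ makes $\cM$ a \emph{module tensor category} over $\cC$ \cite{HPT}.

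We write $\Hilb$ for the category of $\bbZ/2\bbZ$-graded finite-dimensional Hilbert spaces with trivial associator. Its center is semisimple with four simple objects \cite[\S8.5]{EGNO}.

Suppose that every object of $\cC$ is a finite direct sum of objects of a full monoidal subcategory $\cC_0$. Then a linear (braided) tensor functor from $\cC_0$ to a category with direct sums extends to $\cC$, by applying it to morphisms entry by entry. We will define our functors in this way.

\section{Toric code with smooth boundary}\label{sec:model}

Let $G$ be the square lattice with vertex set $\bbZ_{\geq 0} \times \bbZ$. Its dual graph $G^*$ has the same bonds. The vertices of $G^*$ are the faces of $G$ and one extra vertex $o$, and a bond on the boundary line joins its face to $o$. Each bond carries a copy of $M_2(\mathbb C)$. We write $\fA(\Lambda)$ for the $\mathrm C^*$-algebra generated by the copies on a set of bonds $\Lambda$, and $\fA$ for the algebra generated by all of them.

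A \emph{site} is a vertex or a face of $G$; the extra vertex $o$ is not a site. For a vertex $t$, let $S_t$ be the product of the Pauli matrices $\sigma^X$ over the bonds at $t$ (its \emph{star}). For a face $t$, let $S_t$ be the product of $\sigma^Z$ over the bonds around $t$ (its \emph{plaquette}). The $S_t$ are commuting self-adjoint unitaries, and the Hamiltonian is formally $-\sum_t S_t$.

A \emph{pattern} is a pair $a = (a^X, a^Z)$ of possibly infinite sets of bonds. Patterns are added by symmetric difference. For a finite pattern $u$ and any pattern $a$, put
\[
P_u \coloneqq \prod_{e \in u^X} \sigma^X_e \prod_{e \in u^Z} \sigma^Z_e,
\qquad
[a,u] \coloneqq (-1)^{|a^X \cap u^Z| + |a^Z \cap u^X|}.
\]
The $P_u$ span a dense subalgebra of $\fA$, and $P_uP_v = [u,v]P_vP_u = \pm P_{u+v}$. Conjugating bond by bond with the Pauli matrices specified by $a$ gives an automorphism $\rho_a$ of $\fA$ with
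\[
\rho_a(P_u) = [a,u]P_u, \qquad \rho_a \circ \rho_b = \rho_{a+b}.
\]
The \emph{syndrome} of $a$ is the set $\partial a$ of sites $t$ with $\rho_a(S_t) = -S_t$. It is additive in $a$.

Counting bonds modulo $2$, we regard a walk in $G$ as a pattern of type $Z$ and a walk in $G^*$ as a pattern of type $X$. Its syndrome consists of its endpoints other than $o$, again modulo $2$. Using half-infinite paths, we see that every finite set of sites is a syndrome. Since two vertices can be joined in $G$ and every face can be joined to $o$ in $G^*$, we also have the following rule.
\begin{equation}\label{eq:parity}
\parbox{0.82\textwidth}{The syndromes of finite patterns are exactly the finite sets of sites that contain an even number of vertices of $G$.}
\end{equation}

We use the same notation for the full plane $\bbZ^2$. There $o$ is absent, and in \eqref{eq:parity} the number of faces must be even as well. All of \S\ref{sec:ground}, Lemma \ref{lem:V} and Proposition \ref{prop:equiv} hold on both lattices with the same proofs.

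\section{Ground state}\label{sec:ground}

The results of this section go back to \cite{AFH}.

\begin{lem}\label{lem:loops}
If $u$ is finite and $\partial u = \emptyset$, then $P_u$ is a product of operators $S_t$.
\end{lem}

\begin{proof}
The set $u^Z$ has even degree at every vertex, so it is a sum of cycles, and a cycle is the sum of the plaquettes it encloses. Likewise $u^X$ is a sum of dual cycles and dual paths from the boundary to the boundary. Each of these is the sum of the stars of the finitely many vertices it encloses.
\end{proof}

\begin{prop}\label{prop:ground}
Exactly one state $\omega_0$ on $\fA$ satisfies $\omega_0(S_t) = 1$ for all $t$, and this state is pure.
\end{prop}

\begin{proof}
Let $\varphi$ be the product state with $\varphi(\sigma^Z_e) = 1$ for all $e$, and let $E$ be the product of $(I + S_t)/2$ over a finite set of vertices. Then $\varphi(E) > 0$, since $\varphi$ is $0$ or $1$ on any product of stars. The state $\varphi(E \,\cdot\, E)/\varphi(E)$ equals $1$ on the chosen stars and on all plaquettes. A weak$^*$ limit point, as the finite set grows, is the required state.

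The GNS vector of any such state is fixed by all $S_t$. The state is therefore $1$ on $P_u$ if $\partial u = \emptyset$, by Lemma \ref{lem:loops}, and $0$ on $P_u$ otherwise, because then $S_tP_uS_t = -P_u$ for some $t$. This proves uniqueness. Purity follows, since each state in a convex decomposition of $\omega_0$ must equal $1$ on all $S_t$.
\end{proof}

Let $(\pi_0, \cH, \Omega)$ be the GNS triple of $\omega_0$. As $\fA$ is simple, we identify it with $\pi_0(\fA)$, and we put $\cR_\Lambda \coloneqq \fA(\Lambda)''$. For a finite set $D$ of sites, let $Q_D$ be the projection onto the vectors fixed by all $S_t$ with $t \notin D$. It fixes $P_u\Omega$ if $\partial u \subseteq D$ and annihilates $P_u\Omega$ otherwise. These vectors span a dense subspace, and by Lemma \ref{lem:loops} they depend only on $\partial u$ up to sign. Hence
\begin{equation}\label{eq:Q}
Q_D\cH = \operatorname{span}\{P_u\Omega : \partial u \subseteq D\} \text{ is finite-dimensional}, \qquad Q_D \nearrow I \text{ as $D$ grows}.
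\end{equation}

\section{Excitations and intertwiners}\label{sec:exc}

Each pattern $a$ gives an irreducible representation $\pi_a \coloneqq \pi_0 \circ \rho_a$. The intertwiners between these representations can be written down directly.

\begin{lem}\label{lem:V}
To each pattern $a$ and finite pattern $u$ with $\partial a = \partial u$, one can assign a unitary $V(a,u)$ on $\cH$ that implements $\rho_a$, in such a way that
\begin{equation}\label{eq:comm}
V(a,u)\,V(b,v) = [a,v]\,[b,u]\,[u,v]\; V(b,v)\,V(a,u).
\end{equation}
\end{lem}

\begin{proof}
If $\partial c = \emptyset$, then $\omega_0 \circ \rho_c = \omega_0$ by Proposition \ref{prop:ground}. Thus $W_c A\Omega \coloneqq \rho_c(A)\Omega$ defines a unitary implementing $\rho_c$. These unitaries commute with each other, and $W_cP_v = [c,v]P_vW_c$. Put $V(a,u) \coloneqq P_uW_{a+u}$. It implements $\rho_u \circ \rho_{a+u} = \rho_a$, and exchanging it with $P_vW_{b+v}$ produces the sign $[u,v]\,[a+u,v]\,[b+v,u] = [a,v]\,[b,u]\,[u,v]$.
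\end{proof}

We say that a nonzero vector $\xi$ in a representation $\pi$ \emph{has syndrome $D$} if $\pi(S_t)\xi = -\xi$ for $t \in D$ and $\pi(S_t)\xi = \xi$ for $t \notin D$. Vectors with different syndromes are orthogonal.

\begin{prop}\label{prop:equiv}
We have $\pi_a \cong \pi_b$ if and only if $\partial(a+b) = \partial u$ for some finite pattern $u$.
\end{prop}

\begin{proof}
If $u$ exists, then $V(a+b,u)$ is an intertwiner. Conversely, $\Omega$ has syndrome $\partial b$ in $\pi_b$, so if $\pi_a \cong \pi_b$, some vector has syndrome $\partial b$ in $\pi_a$. It cannot be orthogonal to every $P_u\Omega$, and $P_u\Omega$ has syndrome $\partial(a+u)$ in $\pi_a$.
\end{proof}

\begin{defn}[{\cite[\S5]{Wal}}]
An \emph{upward cone} is the set of bonds of $G$ that meet a wedge $\{(r,s) : r \geq 0,\ s \geq s_0 + mr\}$ with $m > 0$. A \emph{downward cone} is the mirror image of an upward cone. Both are called \emph{cones along the boundary}. A representation $\pi$ of $\fA$ is a \emph{superselection sector} if $\pi|_{\fA(\Lambda^c)} \cong \pi_0|_{\fA(\Lambda^c)}$ for every such cone $\Lambda$. It is \emph{localized} in $\Lambda$ if it acts on $\cH$ and $\pi(A) = A$ for $A \in \fA(\Lambda^c)$.
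\end{defn}

Let $x$ and $z$ be half-infinite paths of types $X$ and $Z$. On the half-plane, Proposition \ref{prop:equiv} and \eqref{eq:parity} give the condensation rules
\begin{equation}\label{eq:cond}
\pi_x \cong \pi_0, \qquad \pi_{x+z} \cong \pi_z \not\cong \pi_0.
\end{equation}
More generally, if $\partial a$ is finite, then $\pi_a$ is equivalent to $\pi_0$ or $\pi_z$ according to the parity of the number of vertices in $\partial a$. Since $z$ may be chosen inside any given cone, every such $\pi_a$ is a sector.

\section{Haag duality for cones along the boundary}\label{sec:haag}

By symmetry, it is enough to consider an upward cone $\Lambda$. Its shape enters the proof of Haag duality only through the following lemma.

\begin{lem}\label{lem:geom}
Let $K$ be the subgraph of $G$, or of $G^*$, formed by the bonds in $\Lambda^c$ and their endpoints. Then $K$ is connected. If a finite set $c$ of bonds is deleted, one component of $K \setminus c$ contains all but finitely many vertices of $K$, including $o$ in the case of $G^*$.
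\end{lem}

\begin{proof}
The bonds below a sufficiently low horizontal line form a connected subgraph $L$ of $K \setminus c$, which contains $o$ in the case of $G^*$. The set $\Lambda^c$ is mapped into itself by unit translations down and to the right. Translating a bond at a vertex $w \neq o$ of $K$ therefore produces a straight ray in $K$ from $w$, pointing down or to the right. A downward ray runs into $L$. From a point far enough along a rightward ray one can descend to $L$ inside $K \setminus c$, because $m > 0$ and $c$ is finite. So $K$ is connected, and $w$ is joined to $L$ in $K \setminus c$ unless its ray meets $c$. This excludes only finitely many $w$, since $K$ has finitely many vertices directly above or directly to the left of a given bond.
\end{proof}

\begin{lem}[Cleaning]\label{lem:clean}
Let $D$ be a finite set of sites and $u$ a finite pattern. Suppose that $[u,v] = 1$ for every finite pattern $v$ in $\Lambda^c$ with $\partial v \subseteq D$. Then $P_uQ_D = \pm P_{u'}Q_D$ for some finite pattern $u'$ in $\Lambda$ with $\partial u' = \partial u$.
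\end{lem}

\begin{proof}
We treat the two factors of $P_u$ together. Take either $c = u^X$ and $K \subseteq G$, or $c = u^Z$ and $K \subseteq G^*$, with $K$ as in Lemma \ref{lem:geom}. By hypothesis, a walk in $K$ uses bonds of $c$ an even number of times if
\begin{enumerate}
\item[(i)] it is closed, or
\item[(ii)] both of its endpoints lie in $D \cup \{o\}$.
\end{enumerate}
Fix a base point in the large component of $K \setminus c$. Let $T$ be the set of vertices reached from it by walks in $K$ that use $c$ an odd number of times. By (i), this parity does not depend on the walk, so a bond of $\Lambda^c$ lies in $c$ if and only if exactly one of its endpoints lies in $T$. Also $T$ misses the large component, so $T$ is finite and $o \notin T$. Hence $S_T \coloneqq \prod_{t \in T} S_t$ agrees on every bond of $\Lambda^c$ with the factor of $P_u$ under consideration.

By (ii), the points of $D \cup \{o\}$ that belong to $K$ lie either all outside $T$ or all inside $T$. If they lie outside, then $S_TQ_D = Q_D$. If not, then $K \subseteq G$, because $o \notin T$. In that case we add to $T$ the vertices of $G$ that lie in $D$ but not in $K$. Their stars lie in $\Lambda$, so $S_T$ does not change on $\Lambda^c$. Now $T$ contains every vertex of $G$ in $D$, and \eqref{eq:parity} and \eqref{eq:Q} again give $S_TQ_D = Q_D$.

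Multiplying $P_u$ on the right by the two operators $S_T$ gives the required $\pm P_{u'}$.
\end{proof}

\begin{thm}\label{thm:haag}
For every cone $\Lambda$ along the boundary, $\cR_{\Lambda^c}' = \cR_\Lambda$.
\end{thm}

\begin{proof}
Locality gives $\cR_\Lambda \subseteq \cR_{\Lambda^c}'$. Conversely, let $R \in \cR_{\Lambda^c}'$ be self-adjoint with $\|R\| \leq 1$. Fix a finite set $D$ of sites and write $Q = Q_D$. If $\partial u \subseteq D$, then $P_u$ commutes with $Q$, and otherwise $QP_uQ = 0$. Since $\pi_0$ is irreducible and $Q$ has finite rank, there is a finite expansion
\[
QRQ = \sum_{\partial u \subseteq D} \lambda_u P_uQ.
\]
Let $v$ be a finite pattern in $\Lambda^c$ with $\partial v \subseteq D$. Then $P_v$ commutes with $R$ and $Q$, so the map $Y \mapsto \frac12(Y + P_vYP_v^*)$ fixes the left side. On the right side it deletes the terms with $[u,v] = -1$ and fixes the others. After finitely many such deletions, Lemma \ref{lem:clean} applies to every remaining term. Thus
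\[
QRQ = A_DQ \quad \text{for some $A_D \in \fA(\Lambda)$ commuting with $Q$.}
\]
This remains true if we replace $A_D$ by $f\big(\frac12(A_D + A_D^*)\big)$, where $f(r) = \max(-1, \min(1,r))$, because $f(QRQ) = QRQ$. So we may assume $\|A_D\| \leq 1$. Since $Q_D(A_D - R)Q_D = 0$ and $Q_D \nearrow I$, the bounded net $(A_D)$ converges weakly to $R$. Hence $R \in \cR_\Lambda$.
\end{proof}

We also need the following fact in order to form direct sums.

\begin{lem}\label{lem:inf}
For every cone $\Lambda$ along the boundary and every $n \geq 1$, there are isometries $T_1, \dots, T_n \in \cR_\Lambda$ with $\sum_i T_iT_i^* = I$.
\end{lem}

\begin{proof}
The center of $\cR_\Lambda$ commutes with $\fA(\Lambda)$ and $\fA(\Lambda^c)$, so $\cR_\Lambda$ is a factor. By the halving lemma \cite[Lem.~6.3.3]{KR}, it suffices to show that it is infinite. If it were finite, it would have a faithful tracial state $\tau$, which restricts to the normalized trace on each local matrix algebra. Choose faces $p_1, p_2, \dots$ whose plaquettes are disjoint and lie in $\Lambda$. The projections $\prod_{i \leq k}(I + S_{p_i})/2$ have trace $2^{-k}$, so their infimum is zero. But all of them fix $\Omega$.
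\end{proof}

\section{Classifying the excitations}\label{sec:class}

\begin{thm}\label{thm:class}
Every superselection sector $\pi$ is a direct sum of copies of $\pi_0$ and $\pi_z$.
\end{thm}

\begin{proof}
For a set $\Sigma$ of sites, let $E_\pi(\Sigma)$ be the infimum of the commuting projections $(I + \pi(S_t))/2$ with $t \in \Sigma$. Choose an upward cone $\Lambda_1$ and a downward cone $\Lambda_2$ so far apart that no star or plaquette meets both. Then every site belongs to one of the sets $\Sigma_i \coloneqq \{t : S_t \in \fA(\Lambda_i^c)\}$. As the finite set $D$ grows,
\[
E_{\pi_0}(\Sigma_i \setminus D) \geq Q_D \nearrow I.
\]
Since $\pi$ and $\pi_0$ are unitarily equivalent on $\fA(\Lambda_i^c)$, we get $E_\pi(\Sigma_i \setminus D) \nearrow I$ for $i = 1,2$. Therefore
\[
E_\pi(D^c) = E_\pi(\Sigma_1 \setminus D)\, E_\pi(\Sigma_2 \setminus D) \nearrow I.
\]
On the range of $E_\pi(D^c)$ we can diagonalize the finitely many $\pi(S_t)$ with $t \in D$. It follows that the vectors with finite syndrome span a dense subspace.

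Let $\xi$ be a unit vector with finite syndrome, and write this syndrome as $\partial a$. The state $\langle \xi | \pi(\rho_a(\cdot))\xi\rangle$ equals $1$ on all $S_t$, so it is $\omega_0$. Hence $\xi$ generates a subrepresentation equivalent to $\pi_a$, and so to $\pi_0$ or $\pi_z$. Take a maximal orthogonal family of such subrepresentations. If its orthogonal complement were nonzero, some vector with finite syndrome would have a nonzero component there. That component has the same syndrome, which contradicts maximality.
\end{proof}

\section{The fusion category \texorpdfstring{$\Delta(\Lambda)$}{Delta(Lambda)}}\label{sec:fusion}

From now on $\Lambda$ is an upward cone; see Remark \ref{rem:down} for downward cones. We recall the standard construction of the tensor product \cite{BF, Naa11, Wal}. The upward cones form a directed set and cover all bonds. Let $\fA^{up} \supseteq \fA$ be the norm closure of the union of $\cR_\Gamma$ over all upward cones $\Gamma$.

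Let $\pi$ be a sector localized in $\Lambda$. Each upward cone $\Gamma$ is disjoint from some downward cone, so $\pi = \Ad U$ on $\fA(\Gamma)$ for some unitary $U$. Then $\Ad U$ is the unique normal extension of $\pi|_{\fA(\Gamma)}$ to $\cR_\Gamma$. By uniqueness, these extensions define a $*$-homomorphism $\pi^{up}$ on $\fA^{up}$. If $\Gamma \supseteq \Lambda$, then $\pi(\fA(\Gamma))$ commutes with $\pi(\fA(\Gamma^c)) = \fA(\Gamma^c)$, so Theorem \ref{thm:haag} gives $\pi^{up}(\cR_\Gamma) \subseteq \cR_\Gamma$. Similarly, an intertwiner between two sectors localized in $\Lambda$ commutes with $\fA(\Lambda^c)$ and so lies in $\cR_\Lambda$. By normality it also intertwines their extensions.

Let $\Delta(\Lambda)$ be the category of sectors localized in $\Lambda$ with finite-dimensional endomorphism algebra, with intertwiners as morphisms and a zero object adjoined. For $S \colon \pi \to \pi'$ and $T \colon \varpi \to \varpi'$, put
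\begin{equation}\label{eq:tensor}
\pi \otimes \varpi \coloneqq \pi^{up} \circ \varpi, \qquad S \otimes T \coloneqq S\pi^{up}(T).
\end{equation}
Note that $\pi_a \otimes \pi_b = \pi_{a+b}$ for patterns $a, b$ in $\Lambda$ with finite syndromes.

\begin{prop}\label{prop:fusion}
With these operations, $\Delta(\Lambda)$ is a strict unitary fusion category, monoidally equivalent to $\Hilb$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:inf}, $\pi_0^{\oplus n} \cong \pi_0$ on the complement of any cone along the boundary, so a finite direct sum of sectors is a sector. If the summands $\varpi_i$ are localized in $\Lambda$, then so is their direct sum $\sum_i T_i\varpi_i(\cdot)T_i^*$ formed with isometries $T_i \in \cR_\Lambda$. Choose the path $z$ in $\Lambda$. By Theorem \ref{thm:class}, the objects of $\Delta(\Lambda)$ are exactly the sums of this form with $\varpi_i \in \{\pi_0, \pi_z\}$.

The product \eqref{eq:tensor} distributes over such sums and $\pi_z \otimes \pi_z = \pi_0$, so $\Delta(\Lambda)$ is closed under it. Uniqueness of normal extensions gives $(\pi \otimes \varpi)^{up} = \pi^{up} \circ \varpi^{up}$. Thus $\otimes$ is composition of endomorphisms of $\fA^{up}$, which is strictly monoidal. Finally, the inequivalent simple objects $\pi_0$ and $\pi_z$ form a copy of $\bbZ/2\bbZ$ under $\otimes$, with identity associators. Passing to direct sums gives the equivalence.
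\end{proof}

\section{Functor from bulk to boundary}\label{sec:functor}

We first state what we use about the bulk, all from \cite[\S\S4--6]{Naa11}. On the plane, a cone is the set of bonds meeting a wedge of angle less than $\pi$. We denote an upward cone and the cone in the plane with the same wedge by the same letter, and we take the auxiliary direction of \cite{Naa11} to point down.
\begin{itemize}
\item The representations given by half-infinite paths in $\Lambda$ generate, under products and finite direct sums, a strict braided tensor category $\cC$. Its product is given by \eqref{eq:tensor}, where $\pi^{up}$ is again normal on $\cR_\Gamma$ for every upward cone $\Gamma$.
\item Let $\Lambda'$ be a cone in the plane disjoint from $\Lambda$, with $\Lambda \cup \Lambda'$ inside an upward cone $\Gamma$. If $V$ is a unitary intertwiner from $\pi$ to a product of path representations localized in $\Lambda'$, then $V \in \cR_\Gamma$, and the braiding is $\beta_{\varpi,\pi} = V^*\varpi^{up}(V)$. (The side on which $\Lambda'$ lies is a convention, and we follow \cite[\S9]{Wal}.)
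\item The category $\cC$ is braided equivalent to the representation category of the quantum double of $\bbZ/2\bbZ$ \cite[Thm.~6.2]{Naa11}. In particular, it is semisimple with simple objects $\pi_0, \pi_x, \pi_z, \pi_{x+z}$, and these are distinguished by their double braidings with one another.
\end{itemize}
By \cite{Naa13}, the plane has no other irreducible sectors.

Fix $\Lambda'$ and $\Gamma$ as above. Choose three pairs of half-infinite paths of types $X$ and $Z$ in the half-plane: $x, z$ in $\Lambda$, then $x', z'$ in $\Lambda'$, and $x'', z''$ in a downward cone disjoint from $\Gamma$. For $g = (k,l) \in (\bbZ/2\bbZ)^2$, put
\[
a_g \coloneqq kx + lz, \qquad a'_g \coloneqq kx' + lz', \qquad a''_g \coloneqq kx'' + lz''.
\]
Joining starting sites by finite paths in the half-plane, we obtain finite patterns $v_g$ and $u_g$, additive in $g$, with $\partial v_g = \partial(a_g + a'_g)$ and $\partial u_g = \partial(a_g + a''_g)$. We choose all paths of type $X$ to avoid the bonds on the boundary line. Each of our patterns then has the same syndrome on the plane as on the half-plane. On either lattice, write $\pi_g \coloneqq \pi_{a_g}$ and $\pi'_g \coloneqq \pi_{a'_g}$, and let
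\[
V_g \coloneqq V(a_g + a'_g, v_g) \colon \pi_g \to \pi'_g.
\]
This intertwiner lies in $\cR_\Gamma$, by Theorem \ref{thm:haag} on the half-plane and by the facts above on the plane.

\begin{lem}\label{lem:sign}
There is a bicharacter $\chi$ on $(\bbZ/2\bbZ)^2$, the same for both lattices, such that
\[
V_g^*\,\pi_h^{up}(V_g) = \chi(h,g)I \qquad \text{for all } g, h.
\]
\end{lem}

\begin{proof}
Since $a''_h$ misses $\Gamma$, the unitary $U_h \coloneqq V(a_h + a''_h, u_h)$ implements $\pi_h$ on $\fA(\Gamma)$. Hence $\pi_h^{up}(V_g) = U_hV_gU_h^*$. By \eqref{eq:comm}, this equals $\chi(h,g)V_g$ with
\[
\chi(h,g) \coloneqq [a_h + a''_h, v_g]\,[a_g + a'_g, u_h]\,[u_h, v_g].
\]
This sign depends only on the patterns, and it is multiplicative in $g$ and in $h$.
\end{proof}

On the plane, the lemma says that $\beta_{\pi_h,\pi_g} = \chi(h,g)I$. On the half-plane, we follow \cite[\S9]{Wal} and define
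\[
\sigma_{\varpi,g} \coloneqq V_g^*\,\varpi^{up}(V_g) \qquad \text{for } \varpi \in \Delta(\Lambda).
\]

\begin{prop}\label{prop:half}
For each $g$, the family $\sigma_{-,g}$ is a half-braiding on $\pi_g \in \Delta(\Lambda)$.
\end{prop}

\begin{proof}
Since $a'_g$ misses $\Lambda$, the map $(\pi'_g)^{up}$ is the identity on $\cR_\Lambda$. Therefore $\varpi \otimes \pi'_g = \pi'_g \otimes \varpi$ in $\Delta(\Gamma)$, as both sides equal $\varpi$ on $\fA(\Lambda)$ and $\pi'_g$ on $\fA(\Lambda^c)$. So $\sigma_{\varpi,g} = (V_g^* \otimes \id)(\id \otimes V_g)$ is a unitary intertwiner from $\varpi \otimes \pi_g$ to $\pi_g \otimes \varpi$. A morphism $T \colon \varpi_1 \to \varpi_2$ of $\Delta(\Lambda)$ lies in $\cR_\Lambda$, which gives naturality:
\[
\pi_g^{up}(T)\,\sigma_{\varpi_1,g} = V_g^*(\pi'_g)^{up}(T)\,\varpi_1^{up}(V_g) = V_g^*\,T\varpi_1^{up}(V_g) = \sigma_{\varpi_2,g}\,T.
\]
Finally,
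\[
\sigma_{\varpi_1 \otimes \varpi_2,g} = V_g^*\,\varpi_1^{up}(V_g\sigma_{\varpi_2,g}) = \sigma_{\varpi_1,g}\,\varpi_1^{up}(\sigma_{\varpi_2,g}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Theorem \ref{thm:class} and Proposition \ref{prop:fusion}, it remains to construct $F$. The four bulk sectors $\pi_g$ form a full monoidal subcategory of $\cC$, and by \S\ref{sec:cat} it is enough to define $F$ there. We send the bulk sector $\pi_g$ to
\[
F(\pi_g) \coloneqq (\pi_g, \sigma_{-,g}) \in \cZ(\Delta(\Lambda)),
\]
the same strings read on the half-plane. The only nonzero morphisms are scalar multiples of identities, and we send them to the same scalars.

We have $V_0 = I$, so $F$ preserves the unit. It is strictly monoidal provided that
\[
\sigma_{\varpi,g+g'} = (\id_{\pi_g} \otimes \sigma_{\varpi,g'})(\sigma_{\varpi,g} \otimes \id_{\pi_{g'}}).
\]
Both sides are natural in $\varpi$, and $\varpi$ is a direct sum of objects $\pi_h$, so we may take $\varpi = \pi_h$. By Lemma \ref{lem:sign}, the equation then reads $\chi(h,g+g') = \chi(h,g')\chi(h,g)$, which holds. The same lemma shows that $F$ is braided:
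\[
F(\beta_{\pi_h,\pi_g}) = \chi(h,g)I = \sigma_{\pi_h,g}.
\]
Thus $\Delta(\Lambda)$ is a module tensor category over $\cC$.

Each $F(\pi_g)$ is simple, because its underlying sector is irreducible. Since $F$ preserves the double braidings, these four objects are pairwise nonisomorphic. They therefore exhaust the simple objects of $\cZ(\Delta(\Lambda)) \simeq \cZ(\Hilb)$, and $F$ is an equivalence.
\end{proof}

\begin{rem}
In \cite[\S9]{Wal}, paths are first prolonged to the boundary. This gives the same objects of the center up to isomorphism. Indeed, let $\pi$ come from any path or ribbon of type $g$ in $\Lambda$, prolonged or not, and let $V \colon \pi \to \pi'_g$ be unitary. Then $V^*V_g$ is an isomorphism from $F(\pi_g)$ to $\pi$ with the half-braiding $V^*\varpi^{up}(V)$. Prolonging $x'$ and $z'$ to the boundary outside $\Lambda$ multiplies $V$ on the left by a Pauli operator fixed by $\varpi^{up}$, which does not change this half-braiding.
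\end{rem}

\begin{rem}\label{rem:down}
The case of a downward cone follows by reflection. Reflection exchanges the two conventions for the bulk braiding, that is, it replaces $\chi(h,g)$ by $\chi(g,h)$. Theorem \ref{thm:main} holds for either convention. For the opposite one, equip the same functor with the tensorator $\chi(h,g) \colon F(\pi_h \otimes \pi_g) \to F(\pi_h) \otimes F(\pi_g)$. It is coherent because $\chi$ is a bicharacter, and the condition for being braided becomes $\chi(g,h)^2 = \chi(h,g)^2$, where both sides equal $1$.
\end{rem}

\end{document}
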